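# Overlapping sidebands and their resummation in a driven many-body Landau-Zener process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a two-site Bose-Hubbard model whose bias is swept at the rate $\alpha$ and modulated with the amplitude $\delta_1$ and the frequency $\omega$. Its photon-induced sideband transitions have been described for strong interaction and high frequency, where they are isolated. We prove, with error bounds, that the full scattering matrix is an ordered product of sideband matrices. The product holds in the isolated regime. In the mean over the driving phase, it also holds for strong driving at any frequency and any interaction, even if the sidebands overlap. For $\omega^2/2\pi\alpha=p/q$ we sum the product in the strong-driving limit: the sidebands of each one-atom transition recombine into $q$ Landau-Zener transitions, each carrying $1/q$ of the undriven exponent. This gives closed atom-number distributions. For $q=1$ the driving phase selects the number of transferred atoms at arbitrarily weak interaction.

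## I. Introduction

The Landau-Zener (LZ) model [1] describes two levels swept through an avoided crossing. It is the elementary step from which more complicated driven dynamics is usually assembled [2].

Ultracold bosons in a double well extend this model to many interacting particles. The undriven sweep has been analyzed through independent crossings [3] and through occupation statistics [4], and many-body sweeps have been observed [5].

A periodic field splits each crossing into sidebands. For two levels, Kayanuma and Mizumoto treated a modulated bias by transfer matrices [6], and Wubs *et al.* treated a modulated coupling [7]. Zhong *et al.* [8] located the sidebands of the two-site Bose-Hubbard model. For an interaction $E_c$ and a tunneling $J$ with $E_c\gg\omega\gg J$, they reduced each sideband to a two-level problem, but did not combine these into a final state. Such treatments, like later Floquet transfer matrices [9] and rigorous results for finitely many crossings [10], rest on separated crossings. For many interfering sidebands, Merkel *et al.* [11] found Gauss sums in a two-level system at first order in the coupling. To our knowledge, no controlled nonperturbative solution is available for overlapping sidebands.

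In this paper we obtain such a solution for any atom number. Theorem 1 gives the full scattering matrix in the regime of Ref. [8] and shows that strong driving can replace both of its assumptions. Theorem 2 sums all sidebands when $\omega^2/2\pi\alpha$ is rational. It uses the Gauss-sum identity of the fractional Talbot effect [12], which we carry through the time-ordered product to all orders in $J^2/\alpha$. Nonlinear Talbot effects are also known for vortex filaments [13].

Section II introduces the model. Section III proves the product formula, and Section IV sums it. Section V gives the final atom-number distributions, and Section VI concludes.

## II. Model of the driven many-body LZ process

We use the $N$-atom Hamiltonian of Ref. [8], with a driving phase $\phi$:

$$H(t)=-2JS_x+\frac{E_c}{2}S_z^2+[\alpha t+\delta_1\cos(\omega t+\phi)]S_z .\tag{1}$$

We set $\hbar=1$ and, until Section V, $\alpha=1$. We write $z=\delta_1/\omega$ and $\langle x\rangle=\sqrt{1+x^2}$. The mean over $\phi\in[0,2\pi)$ is denoted by $\mathbb E$.

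Let $|k\rangle$ be the Fock state with $S_z=N/2-k$. The initial ground state is $|0\rangle$, so $k$ counts the transferred atoms. *Link* $n=1,\dots,N$ joins $|n-1\rangle$ and $|n\rangle$, and we define

$$X_n=|n-1\rangle\langle n|,\quad Z_n=[X_n,X_n^\dagger],\quad g_n=J\sqrt{n(N+1-n)},\quad \varepsilon_n=\tfrac12E_c(N+1-2n).\tag{2}$$

In the interaction picture of the diagonal part of $H$, the propagator $U$ is generated by

$$V(t)=-\sum_n g_n e^{i[t^2/2+\varepsilon_nt+z\sin(\omega t+\phi)]}X_n+\text{h.c.}\tag{3}$$

The Bessel expansion turns this into a sum over sidebands $\nu=(n,m)$:

$$V=\sum_\nu c_\nu f_\nu X_n+\text{h.c.},\qquad f_\nu=e^{i\tau^2/2},\qquad c_\nu=-g_nJ_m(z)e^{im\phi-it_\nu^2/2}.\tag{4}$$

Here $\tau=t-t_\nu$, and $t_\nu=-\varepsilon_n-m\omega$ are the crossing times found in Ref. [8]. The off-resonant sidebands shift the levels. The shift and its propagator are

$$D(t)=\sum_\nu|c_\nu|^2\frac{\tau}{1+\tau^2}Z_n,\qquad G(t)=\exp\Big(-i\sum_\nu|c_\nu|^2Z_n\ln\langle\tau\rangle\Big).\tag{5}$$

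The scattering matrix is

$$\mathcal S=\lim_{T\to\infty}G(T)^{-1}U(T,-T)G(-T),\tag{6}$$

and $|\mathcal S_{kk'}|^2$ is the probability of $k'\to k$. The limit exists, locally uniformly in $E_c$, because the remainders in Section III are integrable in time.

Put $\gamma=\int f_\nu\,dt=\sqrt{2\pi}e^{i\pi/4}$. The standard LZ matrices [1,2] on link $n$ are

$$L_n^\pm(c)=1+(e^{-\pi|c|^2}-1)Z_n^2+\xi X_n-\xi^*X_n^\dagger,\qquad \xi=\frac{-i\gamma c\,e^{-\pi|c|^2/2}}{\Gamma(1\mp i|c|^2)}.\tag{7}$$

They are the scattering matrices of $ce^{i\tau^2/2}X_n+\text{h.c.}$ and $ice^{-i\tau^2/2}X_n+\text{h.c.}$, respectively, with the phases $\exp(\mp i|c|^2Z_n\ln|\tau|)$ removed.

For $z\ge2$ we use the bounds [14]

$$|J_m(z)|\le C(|z^2-m^2|+z^{4/3})^{-1/4},\qquad |J_m(z)|\le2^{-|m|}\ \text{ for }|m|\ge3z.\tag{8}$$

They give $|J_m|\le Cz^{-1/3}$, $\sum|J_m|\le Cz^{1/2}$, $\sum|J_m|^3\le Cz^{-1/2}$ and $\sum J_m^4\le Cz^{-1}\ln z$. We also have $\sum J_m^2=1$.

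## III. Product formula for the sideband transitions

We compare $\mathcal S$ with the absolutely convergent product

$$\Pi=\prod_\nu^{\leftarrow}G(t_\nu)^{-1}L_n^+(c_\nu)G(t_\nu).\tag{9}$$

Later crossings stand to the left, and simultaneous crossings act in order of increasing $n$. Two distinct sidebands are *neighbors*, $\nu\sim\nu'$, if they lie on the same link or on adjacent links. Their overlap is measured by

$$\eta=\sum_{\nu\sim\nu'}\frac{|c_\nu c_{\nu'}|}{\langle t_\nu-t_{\nu'}\rangle}.\tag{10}$$

**Theorem 1.** *The following bounds hold for every real $E_c$.*

*(a) For $\omega\ge1$, $z\le z_0$ and every $\phi$,*

$$\|\mathcal S-\Pi\|\le C(N,J,z_0)\,\eta^{1/4}.\tag{11}$$

*(b) For every $\omega>0$ and $z\ge2$,*

$$\mathbb E\|\mathcal S-\Pi\|\le C(N,J,\omega)\,z^{-1/6}\ln^3z.\tag{12}$$

If $l$ is the integer nearest to $E_c/\omega$, then in case (a)

$$\eta\le C\Big[\omega^{-1}+\langle E_c-l\omega\rangle^{-1}\sum_m|J_mJ_{m+l}|\Big].$$

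The last sum decays faster than exponentially in $|l|$. Part (a) therefore covers $E_c\gg\omega\gg1$ at fixed $J$ and $z$, including commensurate $E_c$ and $\omega$. Part (b) needs no separation of the crossings.

**Two comparison rules.** Suppose that $H_1-H_2=\dot Y+E$ between the jumps of $Y$, and that $Y$ vanishes initially. Integration by parts [15] gives

$$\|U_1-U_2\|\le\|Y(t_{\rm f})\|+\sum\|\text{jumps of }Y\|+\int\big[\|E\|+\|Y\|(\|H_1\|+\|H_2\|)\big]dt.\tag{13}$$

Next, suppose that $H_1=H_2+\dot W$ with $W$ Hermitian. Taylor's formula shows that $e^{iW}U_1$ is generated by

$$H_2+\tfrac i2[W,H_1+H_2]+O\big(\|W\|^2(\|H_1\|+\|H_2\|)\big).\tag{14}$$

**Chirps and kicks.** Since $\mathcal S$, $\Pi$ and $\eta$ are right-continuous in $E_c$, we may assume that no two $t_\nu$ coincide. Let $h_\nu$ be $\gamma$ times a narrow nonnegative pulse of unit area, even about $t_\nu$. The pulses have equal widths and disjoint supports. All bounds are uniform in the width, which is sent to zero at the end. Define

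$$w_\nu=\int_{-\infty}^t(f_\nu-h_\nu)\,dt',\qquad K=\sum_\nu c_\nu h_\nu X_n+\text{h.c.},\qquad W=\sum_\nu c_\nu w_\nu X_n+\text{h.c.}$$

Then $V=K+\dot W$. The function $w_\nu$ is odd in $\tau$ and bounded by $C/\langle\tau\rangle$. Outside the pulse $w_\nu=f_\nu\beta(\tau)$, where $\beta(\tau)=\int_0^\infty e^{-i\tau s+is^2/2}ds$ for $\tau<0$. Rotating the contour by $\pi/4$ gives

$$\beta=\frac1{i\tau}+O(|\tau|^{-3}),\qquad|\beta'|\le C\langle\tau\rangle^{-2}.\tag{15}$$

We now examine the second-order generator $Q_0=\frac i2[W,V+K]$. Its term with $\nu=\nu'$ is $-|c_\nu|^2\,{\rm Im}[w_\nu(f_\nu+h_\nu)^*]Z_n$. This is odd in $\tau$. By Eq. (15), it differs from the corresponding term of $D$ by the derivative of a function of size $O(|c_\nu|^2\langle\tau\rangle^{-2})$.

All other terms come from neighbors. A pair on one link gives $\frac i2c_\nu c_{\nu'}^*I\,Z_n$. A pair on the links $n,n+1$ gives $\frac i2c_\nu c_{\nu'}I\,X_nX_{n+1}+\text{h.c.}$ Here

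$$I=w_\nu(f_{\nu'}+h_{\nu'})^\sharp-w_{\nu'}^\sharp(f_\nu+h_\nu),\tag{16}$$

where $\sharp$ is complex conjugation in the first case and is omitted in the second. Put $\tau'=t-t_{\nu'}$, $\bar\tau=(\tau+\tau')/2$ and $\Delta=t_\nu-t_{\nu'}$, and let $\Theta$ be the unit step.

**Lemma.** *For $\nu\sim\nu'$,*

$$\int_{-\infty}^tI\,dt'=M\,\Theta(\bar\tau)+r(t),\qquad |r|\le CR,\qquad R=\frac1{\langle\tau\rangle\langle\tau'\rangle}+\frac1{\langle\bar\tau\rangle\langle\Delta\rangle}.\tag{17}$$

*Moreover $|M|\le C/\langle\Delta\rangle$, and $M=0$ for a pair on one link.*

*Proof.* Cut the time axis at $\bar\tau=0$. On the half-line containing $t_\nu$ we have $h_{\nu'}=0$, so

$$I=\partial_t(w_\nu w_{\nu'}^\sharp)-2f_\nu f_{\nu'}^\sharp\,\beta(\tau')^\sharp .$$

Integrate from the infinite end of this half-line. On one link, $f_\nu f_{\nu'}^*=e^{-i\Delta\bar\tau}$ has a primitive of size $1/|\Delta|$, and $|\Delta|\ge\omega$. On adjacent links, $f_\nu f_{\nu'}=e^{i\Delta^2/4+i\bar\tau^2}$ has a primitive of size $C/\langle\bar\tau\rangle$.

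By Eq. (15), the remaining variation of $\beta$ is at most $C/\langle\tau'\rangle$, and here $|\tau'|=|\bar\tau|+|\Delta|/2$. Integration by parts therefore bounds the integral by $CR$. The other half-line is treated in the same way. Adding the two integrals at $\bar\tau=0$ bounds $M$.

For one link, let $F_\nu=\int_{-\infty}^tf_\nu\,dt'=f_\nu\int_0^\infty e^{-i\tau s+is^2/2}ds$. Fourier inversion gives

$$\int F_\nu f_{\nu'}^*\,dt=2\pi\Theta(t_{\nu'}-t_\nu).$$

The disjoint pulses obey the same identity. In Eq. (16) the chirp-chirp and pulse-pulse integrals therefore cancel. The mixed terms form two total derivatives with integrals $2\pi$ and $-2\pi$. Hence $M=0$. ∎

The vanishing of $M$ is a second-order form of the exact ordering of transitions in the Demkov-Osherov model [16].

**Removal of the distant sidebands.** Let $\chi$ be a smooth cutoff, equal to $1$ on $[-1,1]$ and $0$ outside $[-2,2]$. For $\Lambda\ge1$, split $w_\nu$ with the factors $\chi(\tau/\Lambda)$ and $1-\chi(\tau/\Lambda)$. This gives $W=W_<+W_>$. Put $V_<=V-\dot W_>=K+\dot W_<$. Each sideband contributes to $V_<$ a term of size $C|c_\nu|$, supported in $|\tau|\le2\Lambda$.

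Equation (3) gives $\|V\|\le C$, and in both cases below $\|V_<\|\le C$. In the frame $e^{iW_>}$, the generator is therefore

$$V_<+Q_>+O(\|W_>\|^2),\qquad Q_>=\tfrac i2[W_>,V+V_<].\tag{18}$$

This frame does not change $\mathcal S$, because $W_>\to0$ at infinity. With $Q_<=\frac i2[W_<,V_<+K]$, direct expansion gives, pair by pair,

$$Q_>+Q_<=Q_0+\tfrac i2\partial_t[W_>,W_<].\tag{19}$$

Below, $y(t)=\sum_\nu|c_\nu|/\langle\tau\rangle$, and the *cost* of a change of generator is the norm of the resulting change in the scattering matrix.

**Proof of part (a).** Here $\sum|c_\nu|\le C$. Thus $\|y\|_2\le C$ and $\int\|V_<\|dt\le C\Lambda$, and the remainder in Eq. (18) costs $C/\Lambda$.

We first remove the terms $\nu\ne\nu'$ of $Q_>$, using Eq. (19). Those from $Q_<$ require $|\Delta|\le4\Lambda$, and their total $L^1$ norm is at most $C\Lambda^2\eta$. For the rest, let $Y$ collect the functions $r$ and the cross terms of $\frac i2[W_>,W_<]$. Since $\|R\|_\infty+\|R\|_2\le C/\langle\Delta\rangle$, both of these norms of $Y$ are at most $C\eta$. So is the sum of its jumps. As $\|Q_>\|\le Cy$, Eq. (13) bounds the cost by $C\Lambda^2\eta$.

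The generator is now a sum of one-sideband terms. Subtract $D$ by passing to the frame $G$. Outside $|\tau|\le2\Lambda$, each term is $O(|c_\nu|^2|\tau|^{-3})$, and we drop these tails at the cost $C/\Lambda^2$.

In the term $\nu$, freeze at $t=t_\nu$ the part of $G$ due to the other sidebands. Only neighbors affect this term, and each changes its phase by at most $C|c_{\nu'}|^2\Lambda^2/\langle\Delta\rangle$. The total cost is $C\Lambda^3\eta$.

Call the resulting terms $H_\nu$. Their joint propagator differs from the ordered product of their separate propagators by at most [17]

$$\sum_{t_\nu<t_{\nu'}}\iint_{s'<s}\|[H_\nu(s),H_{\nu'}(s')]\|\,ds\,ds'\le C\Lambda^3\eta .$$

Finally, apply Eq. (18) to a single sideband. It shows that the propagator of $H_\nu$ is the factor in Eq. (9) up to $C|c_\nu|^2/\Lambda$. The total error is $C(\Lambda^{-1}+\Lambda^3\eta)$. Taking $\Lambda=\eta^{-1/4}$ proves Eq. (11), which is trivial for $\eta>1$. ∎

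**Proof of part (b).** Split the kernel $1/\langle\tau\rangle$ at $|\tau|=z$. Young's inequality and Eq. (8) give

$$\|y\|_\infty\le Cz^{-1/3}\ln z,\qquad\|y\|_2\le C\ln z,\qquad\|y\|_3\le Cz^{-1/6}\ln z.\tag{20}$$

Take $\Lambda=z^{1/3}$, so that $\|V_<\|\le C\min(1,\Lambda y)$. Parseval's identity in $\phi$ gives

$$\int\mathbb E\|W_>\|^2dt\le C/\Lambda,\qquad\int\mathbb E\|W_<\|^2dt\le C.$$

Apply the second frame $e^{iW_<}$ to Eq. (18). The generator becomes $K+Q_>+Q_<$, with a remainder bounded by

$$C\big[\|W_>\|^2+\|W_<\|\|W_>\|+y^2(\|V_<\|+\|K\|)\big].$$

The function $y$ changes by a bounded factor over unit times, and $\int_t^{t+1}\|K\|\,dt'\le Cy(t)$. The mean cost of the remainder is thus at most

$$C(\Lambda^{-1/2}+\Lambda\|y\|_3^3)\le Cz^{-1/6}\ln^3z.$$

It remains to compare $K+Q_>+Q_<$ with $K+D$. The norm of either generator integrates to at most $Cy(t)$ over $[t,t+1]$. We use Eq. (13) with $Y=Y_0+Y_1$.

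The part $Y_0$ collects the functions $r$, the primitives of the $\nu=\nu'$ terms of $Q_0-D$, and $\frac i2[W_>,W_<]$. We have

$$\frac1{\langle\bar\tau\rangle\langle\Delta\rangle}\le\frac C{\langle\tau\rangle}\Big(\frac1{\langle\bar\tau\rangle}+\frac1{\langle\Delta\rangle}\Big).$$

Summing first over $\nu'$ gives $\|Y_0(t)\|\le C\|y\|_\infty\,y(t)$. Its contribution to the integral in Eq. (13) is at most $Cz^{-1/3}\ln^3z$.

The part $Y_1$ accounts for the steps $M$, which describe two-atom tunneling. On the links $n,n+1$, both the position of a step and its dependence on $\phi$ are fixed by $s=m+m'$. We thus have a train of steps $B_se^{is\phi}$, spaced by $\omega/2$, with $B_s$ independent of $\phi$ and

$$|B_s|\le C\sum_m\frac{|J_mJ_{s-m}|}{\langle E_c+(2m-s)\omega\rangle}.$$

Minkowski's inequality in the variable $2m-s$, together with Eq. (8), yields

$$\|B\|_2\le C\Big(\sum_mJ_m^4\Big)^{1/2}\ln z\le Cz^{-1/2}\ln^{3/2}z.\tag{21}$$

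Steps with $|s|>6z$ are exponentially small, and we leave them as jumps. Divide the others into $O(\sqrt z)$ blocks of length $\lceil\sqrt z\rceil$. Let $Y_1$ be the partial sum within the current block, reset to zero at each block end. Inside a block, the jumps of $Y_1$ cancel those of $Y_0$.

By Parseval's identity and the Cauchy-Schwarz inequality, the resets have mean total size at most $Cz^{1/4}\|B\|_2$. Likewise,

$$\int\mathbb E\sup_{[t,t+1]}\|Y_1\|^2\,dt\le C\sqrt z\,\|B\|_2^2.$$

The mean cost of $Y_1$ is therefore at most $Cz^{1/4}\|B\|_2(1+\|y\|_2)\le Cz^{-1/4}\ln^{5/2}z$.

As the pulse width vanishes, the scattering matrix of $K+D$ becomes Eq. (9) with $L_n^+(c_\nu)$ replaced by $\exp[-i(\gamma c_\nu X_n+\text{h.c.})]$. These matrices differ by $O(|c_\nu|^3)$, which sums to $O(z^{-1/2})$. This proves Eq. (12). ∎

## IV. Resummation of the sidebands

For strong driving, Eq. (9) has of order $z$ relevant factors. We now sum them for $\omega^2=2\pi p/q$, with $p$ and $q$ coprime.

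The sequence $e^{-i\pi pm^2/q-i\pi pm}$ has period $q$, and its cyclic autocorrelation vanishes at every nonzero shift. Hence [12]

$$e^{-i\pi pm^2/q}=\sum_{j=0}^{q-1}u_je^{im(\pi p+2\pi j/q)},\qquad|u_j|=q^{-1/2}.\tag{22}$$

Each link thus carries $q$ *families* $\mu=(n,j)$:

$$c_\nu=\sum_jb_\mu J_m(z)e^{im\theta_\mu},\qquad b_\mu=-g_nu_je^{-i\varepsilon_n^2/2},\qquad\theta_\mu=\phi+\pi p-\varepsilon_n\omega+\frac{2\pi j}q.\tag{23}$$

We exclude the finitely many $\phi$ for which some $\theta_\mu+\theta_{\mu'}$, including $\mu=\mu'$, lies in $2\pi\mathbb Z$. We reduce $\theta_\mu$ to $(-\pi,\pi)$ and put $\sigma_\mu={\rm sgn}\,\theta_\mu$.

Parametrize the band of sidebands by $t=-\delta_1\cos\vartheta$, with $0<\vartheta<\pi$, and define

$$\ell_\mu(\vartheta)=\ln\left|\frac{\sin\frac12(\vartheta-\theta_\mu)}{\sin\frac12(\vartheta+\theta_\mu)}\right|,\qquad\mathcal G(\vartheta)=\exp\Big[-i\sum_\mu|b_\mu|^2\ell_\mu(\vartheta)Z_n\Big].\tag{24}$$

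At the singular point we assign the value $\ell_\mu(|\theta_\mu|)=-\sigma_\mu\ln(2z^{1/2}|\sin\theta_\mu|^{3/2})$. The resummed product, ordered by increasing $|\theta_\mu|$, is

$$\Pi_q=\prod_\mu^{\leftarrow}\mathcal G(|\theta_\mu|)^{-1}\,L_n^{\sigma_\mu}\big(b_\mu e^{iz\sin\theta_\mu}\big)\,\mathcal G(|\theta_\mu|).\tag{25}$$

If $pE_c/\omega$ is not an integer, equal angles occur only on nonadjacent links, whose factors commute. If it is an integer, all links share the same $q$ angles. The $N$ matrices $L$ at one angle are then replaced by the scattering matrix of the sum of their generators. By Majorana's construction [1], this is the spin-$N/2$ representation of the $2\times2$ matrix $L^{\sigma}(J/\sqrt q)$, conjugated by a diagonal unitary matrix.

**Theorem 2.** *Fix any $N$, $J$ and $E_c$, and let $\omega^2=2\pi p/q$. For all $k,k'$,*

$$\lim_{z\to\infty}\mathbb E\,\Big|\,|\mathcal S_{kk'}|^2-|(\Pi_q)_{kk'}|^2\Big|=0.\tag{26}$$

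Thus link $n$ undergoes $q$ transitions, at $t\simeq-\delta_1\cos\theta_{nj}$. Each has the survival probability $e^{-2\pi g_n^2/q}$.

*Proof.* By Theorem 1(b) and dominated convergence, it suffices to treat the kicked generator $K+D$ at a fixed allowed $\phi$. Kicks with $|m|>3z$ can be dropped. The evolution for $|t|>4\delta_1$ is then diagonal. Put $x=-t/\delta_1$, and place a window of small half-width $\rho$ around each point $x=\cos\theta_\mu$. We let $z\to\infty$ first and $\rho\to0$ afterwards.

*Level shifts.* The function $D$ is the Hilbert transform of $\sum_\nu|c_\nu|^2Z_n\langle\tau\rangle^{-2}$. The $L^{3/2}$ norm of this sum is at most $C(\sum|J_m|^3)^{2/3}\le Cz^{-1/3}$. The Hilbert transform is bounded on $L^{3/2}$, so Hölder's inequality gives

$$\int_{t_1}^{t_2}\|D\|\,dt\le C\,[(t_2-t_1)/z]^{1/3}.\tag{27}$$

Graf's addition formula gives

$$\Big|\sum_mJ_m(z)J_{m+s}(z)e^{im\psi}\Big|=|J_s(2z\sin\tfrac\psi2)|,\tag{28}$$

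and for $s=0$ it holds without the absolute values. Setting $s=0$ and $\psi=\lambda/z$, we see that the weights $J_m^2$ at the points $m/z$ converge to the arcsine law $d\vartheta/\pi$.

The logarithmic potential of this law is constant on $(-1,1)$, and Eq. (8) controls the logarithmic singularity. Hence $G(t_1)G(t_2)^{-1}\to1$ for fixed $x_1,x_2\in(-1,1)$.

*Between the windows.* For one family, write $a_m=J_me^{im\theta}$ and

$$\Omega_m=\frac{J_me^{i(m-1)\theta}-J_{m-1}e^{im\theta}}{2(\cos\theta-m/z)}.$$

The recurrence $J_{m-1}+J_{m+1}=2mJ_m/z$ gives, away from $m/z=\cos\theta$,

$$a_m=\Omega_m-\Omega_{m+1}+O\big((|J_m|+|J_{m+1}|)/z\big).\tag{29}$$

The remainders sum to $O(z^{-1/2})$ and may be dropped. Then $K=\dot{\widetilde W}$. Just before the kick $(n,m)$, the coefficient of $X_n$ in $\widetilde W$ is $\gamma\sum_jb_\mu\Omega^\mu_{m+1}$.

We have $\|\widetilde W\|=O(z^{-1/3})$ and $\int\|\widetilde W\|\|K\|dt=O(1)$. By Eqs. (14) and (27), the generator reduces to $D+\frac i2[\widetilde W,K]$ at the cost $O(z^{-1/3})$.

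The commutator consists of terms $J_mJ_{m+s}e^{im\psi}$, with bounded $s$, multiplied by smooth functions of $m/z$. On one link $\psi=\theta_\mu-\theta_{\mu'}$, and on adjacent links $\psi=\pm(\theta_\mu+\theta_{\mu'})$. Thus $\psi\notin2\pi\mathbb Z$ unless a family is paired with itself.

For $\psi\notin2\pi\mathbb Z$, Eq. (28) at $\psi+\lambda/z$ shows that the Fourier transform of these weights tends to zero. Their moduli are bounded by $(J_m^2+J_{m+s}^2)/2$, whose limit law has no atoms. Their partial sums therefore tend to zero uniformly.

A family paired with itself contributes

$$-2\pi|b_\mu|^2\,{\rm Im}(\Omega_{m+1}a_m^*)Z_n=\frac{\pi|b_\mu|^2J_m^2\sin\theta_\mu}{\cos\theta_\mu-(m+1)/z}\,Z_n .$$

Since $\ell_\mu'=\sin\theta_\mu/(\cos\theta_\mu-\cos\vartheta)$, these terms converge to $|b_\mu|^2Z_n\,d\ell_\mu$. All generators now have bounded $L^1$ norm, so Eq. (13) applies. The propagator between consecutive windows is $\mathcal G(\vartheta_2)\mathcal G(\vartheta_1)^{-1}+o(1)$. Before the first window and after the last, it is diagonal up to $o(1)$.

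*Inside a window.* By Eq. (27), dropping $D$ costs $C\rho^{1/3}$. By Eq. (29), the nonresonant families have partial sums $O(z^{-1/2})$. For a resonant family we use Debye's formula, with $m=z\cos\vartheta$:

$$J_m(z)=\sum_\pm(2\pi z\sin\vartheta)^{-1/2}e^{\pm i(z\sin\vartheta-m\vartheta-\pi/4)}+O(z^{-3/2}).$$

The two branches of $a_m$ have the phases $\Phi_\pm=m\theta\pm(z\sin\vartheta-m\vartheta)$, with $d\Phi_\pm/dm=\theta\mp\vartheta$. The branch with sign $-\sigma$ is nonstationary modulo $2\pi$. It contributes $O(z^{-1/2})$ by summation by parts.

The branch with sign $\sigma$ is stationary at $\vartheta=|\theta|$. For monotone $\Phi'$ with $|\Phi'|\le\pi$, a sum of $e^{i\Phi}$ equals its integral up to $O(1)$ [18]. Partial summation therefore replaces this branch by an integral, with the error $O(z^{-1/2})$.

Define the local time $\tau$ by $\Phi_\sigma=z\sin\theta+\sigma\tau^2/2$. Then $\tau=\sqrt{z|\sin\theta|}\,(\vartheta-|\theta|)[1+O(\rho)]$. The measure $(z\sin\vartheta)^{-1/2}|dm|$ equals $d\tau$ times a smooth function of $\tau/\sqrt z$ with the value $1$ at the origin. One integration by parts gives, for every partial sum in the window,

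$$\gamma\sum_ma_m=e^{iz\sin\theta+i(1-\sigma)\pi/4}\int e^{i\sigma\tau^2/2}d\tau+O(z^{-1/2}).\tag{30}$$

The integral term corresponds to the generator of $L_n^\sigma(b_\mu e^{iz\sin\theta})$. Both this generator and $K$ have $L^1$ norm $O(\rho\sqrt z)$ in the window. By Eq. (13), their propagators differ by $O(\rho)+o(1)$.

At the window ends $\vartheta_\pm$ we have $|\tau|\to\infty$, so the LZ propagator takes its asymptotic form. There

$$\sigma\ln|\tau|=\ell_\mu(\vartheta_\pm)-\ell_\mu(|\theta_\mu|)+O(\rho).$$

The window therefore contributes its factor in Eq. (25), placed between $\mathcal G(\vartheta_+)$ and $\mathcal G(\vartheta_-)^{-1}$. If several families share the angle, we apply Eq. (30) to each and add their generators.

Multiplying all intervals gives $\Pi_q$, up to diagonal unitary matrices on both sides and an error $C\rho^{1/3}+o(1)$. The diagonal matrices do not affect probabilities. Letting $\rho\to0$ proves Eq. (26). ∎

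## V. Final atom-number distributions

We restore $\alpha$ and put $\kappa=E_c\omega/\alpha$. Limits in the driving amplitude are understood in the mean over $\phi$, as in Eq. (26).

**Integer resonance.** Let $\omega^2=2\pi p\alpha$, so that $q=1$. Each link is crossed once, with the survival probability $\lambda_n=e^{-2\pi g_n^2/\alpha}$. For $\kappa\notin2\pi\mathbb Z$, link $n$ precedes link $n+1$ exactly when $\cos\theta_{n0}>\cos\theta_{n+1,0}$, that is,

$$\sin(\kappa/2)\,\sin[\phi+\pi p+\kappa(n-N/2)]>0.\tag{31}$$

Let $n_*$ be the first $n\le N-1$ for which this fails, and let $n_*=N$ if there is none. Starting from $|0\rangle$, the transfer cannot pass $n_*$, and only one path reaches each final state. Hence

$$P_k=\lambda_{k+1}\prod_{n=1}^k(1-\lambda_n)\quad(k<n_*),\qquad P_{n_*}=\prod_{n=1}^{n_*}(1-\lambda_n),\qquad P_k=0\quad(k>n_*).\tag{32}$$

For $0<\kappa\le\pi/N$, any prescribed $n_*\in\{1,\dots,N\}$ is obtained by choosing $\phi+\pi p+\kappa(n_*-N/2)$ in $(\pi,\pi+\kappa)$. Since $g_n^2\ge NJ^2$, we then have

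$$P_{n_*}\ge1-Ne^{-2\pi NJ^2/\alpha}.$$

A complete slow sweep thus prepares a Fock state selected by the driving phase. The interaction may be arbitrarily weak, provided the driving is strong enough.

For $\kappa\in2\pi\mathbb Z$, the product is a single spin rotation. The distribution is then binomial, with the transfer probability $1-e^{-2\pi J^2/\alpha}$ per atom, as if both the interaction and the driving were absent.

**Fractional resonance.** Let $q$ be prime. For $N\ge2$, assume that $e^{i\kappa}$ is transcendental, which excludes countably many $E_c$. Let $\mathcal M_\mu$ be the stochastic matrix that exchanges $n-1$ and $n$ with the probability $1-e^{-2\pi g_n^2/q\alpha}$. Then

$$\lim_{z_1\to\infty}\frac1{z_1}\int_0^{z_1}|\mathcal S_{kk'}|^2dz=\bar P_{kk'},\qquad\bar P=\prod_\mu^{\leftarrow}\mathcal M_\mu .\tag{33}$$

To prove this, expand Eq. (25) in paths from $k'$ to $k$. Each path amplitude is a constant times $\exp(i\sum_\mu s_\mu\psi_\mu)$. Here $s_\mu\in\{0,\pm1\}$ records the jumps, and $\psi_\mu=z\sin\theta_\mu+\text{const}\cdot\ln z$.

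Two different paths differ by a nonzero integer vector $l_{nj}$. Their net transfers agree, so $\sum_jl_{nj}=0$ on every link. Their relative frequency in $z$ is the imaginary part of

$$e^{i(\phi+\text{const})}\sum_ne^{in\kappa}\sum_jl_{nj}e^{2\pi ij/q}.$$

For prime $q$, an inner sum vanishes only if $l_{nj}$ is independent of $j$, and hence zero. The inner sums are algebraic, so the double sum is nonzero. The frequency therefore vanishes for at most two values of $\phi$. All interference terms average to zero for almost every $\phi$, which proves Eq. (33).

For one atom, the result is independent of $\phi$:

$$\bar P_{00}=\tfrac12\Big[1+\big(2e^{-2\pi J^2/q\alpha}-1\big)^q\Big].\tag{34}$$

At $q=1$ this expression is the LZ formula. For large $q$ it tends to $\frac12(1+e^{-4\pi J^2/\alpha})$, which Kayanuma derived for strong noise [19]. Here it follows from a monochromatic field and an average over its amplitude.

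For general $N$, each interval $\pi i/q<\vartheta<\pi(i+1)/q$, with $i=0,\dots,q-1$, contains one crossing of every link. Hence $\bar P=e^{\mathcal L}+O(1/q)$, where $\mathcal L$ has the exchange rates $2\pi J^2n(N+1-n)/\alpha$. Its eigenvectors are the orthonormal discrete Chebyshev polynomials $T_l$ on $\{0,\dots,N\}$, so

$$\bar P_{kk'}=\sum_{l=0}^Ne^{-2\pi l(l+1)J^2/\alpha}\,T_l(k)T_l(k')+O(1/q).\tag{35}$$

The same $l(l+1)$ relaxation is known for a spin in fast noise [20].

## VI. Conclusions

We have proved that the sidebands of the driven two-site Bose-Hubbard model determine its full scattering matrix through the product (9). This holds for isolated sidebands, and it holds for strong driving without any condition on the frequency or the interaction. At rational $\omega^2/2\pi\alpha$, the product reduces to $q$ transitions per link and yields the distributions (32)–(35).

The constants in our bounds depend on $N$ and $J^2/\alpha$, and we do not claim that the exponents are optimal. For irrational $\omega^2/2\pi\alpha$, Theorem 1 remains valid, but we have not obtained a closed form. The proof of Theorem 1(b) uses the Bessel functions only through their normalization and Eq. (8), so it extends to other periodic waveforms that obey the same bounds. Double-well sweeps of the kind realized in Ref. [5] could test the phase-selected transfer in Eq. (32).
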